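# Successor searching on event graphs: constant time and linear space on cycles, and a tight bound in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chazelle and Mulzer studied successor searching when the operations are generated by a walk on a labeled cycle. They obtained linear space and constant expected time for a random walk, and space $O(n^{1+\varepsilon})$ and constant time for an adversarial walk. They asked whether van Emde Boas trees can be beaten in linear space for an adversarial walk, even on a path. We give a deterministic structure with linear space and constant worst-case time for every walk on a path or cycle. More generally, if the graph consists of $k$ paths joined at their ends, we achieve linear space and worst-case time $O(\log(2+\log k/\log\log n))$. We show that this bound is optimal for all $n$ and $k$.

## 1. Introduction

An *event graph* [CM] is a connected undirected graph $G$ in which each vertex $v$ carries a key $x_v$ from an ordered universe and one of the operations insert$(x_v)$, delete$(x_v)$, query$(x_v)$. The graph and a start vertex $s$ are given for preprocessing.

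An adversary then walks on $G$, naming one edge per step. The operation of each vertex entered is applied to the *active set* $X$. Inserting a present key or deleting an absent key has no effect. A query must report $\min\{y\in X: y\ge x_v\}$ before the next step is revealed, where $\min\emptyset=\infty$.

Throughout, $n$ is the number of edges of $G$, and logarithms are binary. We use the standard word RAM with word size $w=\Theta(\log n)$ and measure space in words.

### Previous results

The following bounds were known for a cycle.

| Source | Walk | Space | Time per step |
|---|---|---|---|
| van Emde Boas [vEB] | adversarial | $O(n)$ | $O(\log\log n)$ |
| Chazelle–Mulzer [CM] | random | $O(n)$ | $O(1)$ expected |
| Chazelle–Mulzer [CM] | adversarial | $O(n^{1+\varepsilon})$ | $O(1)$ |
| **This paper** | **adversarial** | $O(n)$ | $O(1)$ **worst case** |

The first row applies to every graph. In their conclusion, Chazelle and Mulzer write that "even for the simple problem of the adversarial walk on a path, we still do not know whether we can beat van Emde Boas trees with linear space." I know of no later improvement. Their algorithm makes range successor queries. Substituting the later range successor structures of near-linear size [NN, Z] does not give a time bound below $O(\log\log n)$.

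### New results

**Theorem 1.** On a path or a cycle, successor searching along an adversarial walk can be done deterministically with $O(n)$ space and $O(1)$ worst-case time per step, after $O(n\log n)$ preprocessing time.

This subsumes both successor-searching theorems of [CM] and answers their question. It is a special case of a result for all graphs.

Call a vertex a *hub* if it is $s$ or its degree is not 2. The edges of $G$ split uniquely into *threads*: paths whose ends are hubs, possibly the same hub, and whose inner vertices are not hubs. Let $k$ be the number of threads, and put
$$\tau=\log\Bigl(2+\frac{\log k}{\log w}\Bigr).$$

**Theorem 2.** On every event graph, successor searching along an adversarial walk can be done deterministically with $O(n)$ space and $O(\tau)$ worst-case time per step, after $O(n\log n)$ preprocessing time.

A cycle has $k=1$ and a path has $k\le2$, so Theorem 1 follows. The time is constant whenever $k=\log^{O(1)}n$. This covers all trees with polylogarithmically many leaves and all subdivisions of graphs with polylogarithmically many edges.

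**Theorem 3.** For all $1\le k\le n$ there is an event graph with $n$ edges and $k$ threads on which every deterministic data structure needs $\Omega(\tau)$ cell probes for some step. This holds regardless of space and preprocessing time.

Theorem 3 is a short consequence of the predecessor lower bound of Pătraşcu and Thorup [PT]. The main work is the upper bound.

### Outline

Section 3 shows that a fixed sequence of operations can be stored in linear space so that any contiguous part can be *replayed*, from any initial set, in linear time. Section 4 shows that outdated answers, called *hints*, suffice to set up such a replay. Section 5 organizes the walk into a stack of *runs*. Each run behaves like a straight walk and computes its future answers by replay in the background.

Several ingredients are borrowed. The table of dyadic intervals in Lemma 5 comes from van Emde Boas trees and Willard's tries [W]. The tree in Lemma 7 is an alphabetic code in the style of Gilbert and Moore [GM]. The stack of runs mirrors the "wiping-out" property of the Preisach model of hysteresis [M]. Spreading a computation over many steps is standard and is also used in [CM].

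## 2. Conventions and tools

We assume that $n$ exceeds a suitable constant. During preprocessing we sort the keys and replace them by their ranks. The initial active set may be any given set of keys, and we take it to include the effect of the operation at $s$. Insertions and deletions are called *updates*. Define
$$\operatorname{next}(Y,x)=\min\{y\in Y:y>x\}.$$

We keep a membership bit for every key. After entering any vertex $v$, of any type, we will compute $\operatorname{next}(X,x_v)$. Together with the bit of $x_v$, this answers a query.

We use three known tools, all deterministic.

**(T1) Van Emde Boas trees [vEB].** A subset of a universe of size $u$ can be maintained with $O(u)$ space and initialization time. Updates, minimum and next take $O(\log(2+\log u/\log w))$ worst-case time. To get this bound, stop the usual recursion when the universe fits in a word. The time is $O(1)$ if $u=O(\log^2 n)$.

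**(T2) Deletions only [GT].** Starting from any subset of a universe of size $u$, a sequence of $m$ deletions and next-queries takes $O(u+m)$ total time and $O(u)$ space. This is the Gabow–Tarjan union–find algorithm with a path as the union tree.

**(T3) Sorting a subarray [BFGL].** An array of $N=O(n)$ keys can be preprocessed in $O(n\log n)$ time and $O(n)$ space so that the positions of any subarray of length $m$ can be sorted by key in $O(m)$ time and working space.

Tool (T3) is a special case of the theorem of Brodal, Fagerberg, Greve and López-Ortiz, and has a short proof. For $0\le i\le\lceil\log\log N\rceil$ let $M_i=2^{2^i}$. Store the rank of each entry in each of the at most two windows $[jM_i,(j+2)M_i)$ that contain it. This takes $\sum_i O(2^i)=O(\log n)$ bits per entry. For $m\ge2$, take the least $i$ with $M_i\ge m$. Then $M_i\le m^2$, the subarray lies in one window, and its stored ranks can be radix sorted in $O(m)$ time.

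## 3. Replaying an interval

Fix a sequence of operations $o_0,\dots,o_{N-1}$ with keys $x_0,\dots,x_{N-1}$, where $N=O(n)$. For an interval $[a,b]$ and a set $Y$ of keys, let $Y_q$ be the result of applying $o_a,\dots,o_q$ to $Y$. To *replay $[a,b]$ from $Y$* is to compute $\operatorname{next}(Y_q,x_q)$ for all $q\in[a,b]$.

**Proposition 4.** The sequence can be preprocessed in $O(n\log n)$ time into a read-only structure of $O(n)$ words with the following property. Given an interval of length $m$ and a sorted list $Y$, the interval can be replayed from $Y$ in $O(m+|Y|)$ time and working space.

Let $\beta=\lceil\log n\rceil$. A *block of level $i$* is an interval $[j\beta^i,(j+1)\beta^i)$ contained in $[0,N)$. There are $O(\log n/\log\log n)$ levels, so we can afford $O(\log\log n)$ bits per operation per level. The next lemma shows that this is enough to replay a block from the empty set.

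**Lemma 5.** For every block $I$ there is a string of at most $2|I|$ tokens, each of $O(\log\log n)$ bits, from which $I$ can be replayed from $\emptyset$ in $O(|I|)$ time and working space, using (T3). The string can be built in $O(|I|\log\log n)$ time.

*Proof.* Using (T3), replace the key of each $q\in I$ by its rank $y_q\in[0,|I|)$ among the distinct keys of $I$. Let $Z_q$ be the set of ranks present after operation $q$ when $I$ is executed from $\emptyset$. We must compute $z_q=\operatorname{next}(Z_q,y_q)$.

Write $D(h,i)=[i2^h,(i+1)2^h)$. Only $O(|I|)$ of these dyadic intervals lie in $[0,2^{\lceil\log|I|\rceil})$.

Suppose $z_q<\infty$. Let $h_q$ be the highest bit position at which $y_q$ and $z_q$ differ, and put
$$D_q=D\bigl(h_q,\lfloor y_q/2^{h_q}\rfloor+1\bigr).$$
This interval contains $z_q$ and lies entirely above $y_q$. Hence $z_q=\min(Z_q\cap D_q)$.

Say that operation $t$ *mentions* the two values $y_t$ and $z_t$. Let $e(q)$ be the last operation of $I$ before $q$ that mentions $z_q$. It exists because $z_q$ was inserted before $q$. We claim that
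$$z_q=\min(Z_t\cap D_q)\qquad\text{for all } e(q)\le t\le q. \tag{1}$$

This holds for $t=q$. It holds for $t=q-1$ because $y_q\notin D_q$. Suppose it holds for $t$ but not for $t-1$, where $e(q)<t<q$. Then operation $t$ either inserts $z_q$ or deletes the previous minimum of $D_q$. In the first case $y_t=z_q$, and in the second $z_t=z_q$. Both contradict the choice of $e(q)$. This proves (1).

*Encoding.* For each $t\in I$ in order, output the following tokens.

- One *read token*, containing $h_t$, or a special symbol if $z_t=\infty$.
- For each $q$ with $e(q)=t$, one *write token*, containing $h_q$ and a bit that says whether $z_q$ equals $y_t$ or $z_t$.

Every token also records its type. There are at most $2|I|$ tokens of $O(\log\log n)$ bits each. To build them, compute the $z_q$ by (T1) and keep an array with the last mention of each rank.

*Decoding.* Keep a table $T$ indexed by the dyadic intervals. On the read token of $t$, compute $D_t$ from $y_t$ and $h_t$ and output $z_t=T[D_t]$, or output $\infty$ on the special symbol. On a write token of $t$ with height $h$, let $z$ be $y_t$ or $z_t$ as indicated, and set
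$$T[D(h,\lfloor z/2^h\rfloor)]\leftarrow z.$$
Each token takes constant time.

Assume that the outputs before $q$ are correct and that $z_q<\infty$. By (1), every write to an entry $T[D]$ at a time $t<q$ stores $\min(Z_t\cap D)$. The entry $T[D_q]$ is written at time $e(q)$. By (1) again, every write to it at a time in $[e(q),q)$ stores $z_q$. So the output for $q$ is correct. ∎

*Proof of Proposition 4.* Store the structure (T3) and the strings of all blocks. Pad each string to exactly $2|I|$ tokens and pack the strings of each level consecutively, so that each string can be located in constant time. The strings occupy
$$O(n\log\log n)\cdot O(\log n/\log\log n)=O(n\log n)$$
bits, which is $O(n)$ words. The same product bounds the construction time.

Given $[a,b]$ and $Y$, partition $[a,b]$ into its maximal blocks $I_1,\dots,I_r$, numbered from left to right. There are at most $2\beta$ of them per level, so $r=O(\log^2n)$. Also $r\le m$.

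Sort the operations by (T3), merge their keys with $Y$, and pass to ranks in the merged list. By bucketing, obtain for each key its operations in time order, and for each $j$ the sorted list $K_j$ of distinct keys of $I_j$. All of this takes $O(m+|Y|)$ time.

Let $S_j$ be the set just before block $I_j$ in the replay, so $S_1=Y$. We do not construct these sets explicitly. For $q\in I_j$, the set $Y_q$ is the union of three sets:

- (a) the keys whose last update in $I_j$, up to and including $q$, is an insertion;
- (b) the keys of $S_j\cap K_j$ that have no update in $I_j$ up to and including $q$;
- (c) the keys of $S_j\setminus K_j$.

We find the next key after $x_q$ in each set and take the minimum.

Set (a) is handled by Lemma 5.

For (b), one scan through the operations of each key determines $S_j\cap K_j$ for all $j$. For each $j$, run (T2) on the universe $K_j$, starting from $S_j\cap K_j$ and treating every update in $I_j$ as a deletion. This takes $O(|I_j|)$ time.

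For (c), let $J_x=\{j:x\in S_j\setminus K_j\}$. If $x$ has $m_x$ operations in $[a,b]$, then $J_x$ is a union of at most $m_x+1$ intervals of block indices, and the same scan finds them. Keep a waiting list of operations for each block. Keep the indices of the nonempty lists in a structure (T1) on a universe of size $r$. Its initialization takes $O(m)$ time and its operations take constant time.

Process the keys $x$ in increasing order. For each interval of $J_x$, enumerate the nonempty lists with index in that interval, give all their members the answer $x$, and empty them. Then add each operation with key $x$ to the list of its block. Operations still waiting at the end get the answer $\infty$.

An operation $q\in I_j$ thus receives the least $x>x_q$ with $j\in J_x$, as required. Each operation enters one list once, and there are $O(m+|Y|)$ intervals in total. The time is $O(m+|Y|)$. ∎

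## 4. Hints

### Outdated answers suffice

To replay a short stretch of the graph, we need a short substitute for the active set. Let $K$ be the set of keys on the stretch, and let $C$ be the set of active keys outside $K$. The set $C$ does not change while the walk stays on the stretch.

For disjoint sets $K$ and $C$, a *$(K,C)$-hint* for $x\in K$ is a value $\operatorname{next}(X',x)$, where $X'$ is any set with $X'\setminus K=C$. Different hints may come from different sets $X'$.

**Lemma 6.** Let $K=\{y_1<\dots<y_r\}$ and $y_{r+1}=\infty$. Let $h_i$ be a $(K,C)$-hint for $y_i$, and put $H=\{h_i:h_i<y_{i+1}\}$. Then $H$ is disjoint from $K$, its elements increase with $i$, and
$$\operatorname{next}(Z\cup H,x)=\operatorname{next}(Z\cup C,x)\qquad\text{for all }Z\subseteq K,\ x\in K.$$

*Proof.* Any $X'$ with $X'\setminus K=C$ agrees with $C$ on the open gap $(y_i,y_{i+1})$. So $h_i<y_{i+1}$ exactly when this gap meets $C$, and in that case $h_i$ is the least element of $C$ in the gap. Thus $H$ consists of the least element of $C$ in each gap that meets $C$. For $x\in K$, the value $\operatorname{next}(C,x)$ is one of these elements or $\infty$. ∎

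### An index that supplies hints near hubs

Within a thread, our own earlier answers will serve as hints. When the walk enters a thread, we need another source. Let $d(v)$ be the distance from $v$ to the nearest hub.

**Lemma 7.** There is a structure, the *index*, that uses $O(n)$ space, is built in $O(n\log n)$ time, and is maintained in $O(\tau)$ worst-case time per step. It supports the following read-only computation.

The input is an integer $m\ge1$ and a set $K$ of at most $m+1$ keys, each occurring at some vertex $v$ with $d(v)\le m$. The computation uses $O(m)$ working space. It consists of $O(m)$ *pieces*, each taking $O(\tau)$ time, and the walk may continue between pieces. Suppose that, whenever a piece is executed, the current vertex $v$ has $d(v)\le m$ and $X\setminus K$ equals a fixed set $C$. Then the output is a $(K,C)$-hint for each key of $K$.

*Proof.* **The tree.** For a key $x$, let $\delta(x)=\min\{d(v):x_v=x\}$. Each thread has at most two vertices with any given value of $d$. Therefore
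$$\sum_x\frac1{\delta(x)+1}\le 2k(1+\log n).$$
Put
$$B=4k\lceil1+\log n\rceil,\qquad \lambda(x)=1+\lceil\log_B(\delta(x)+1)\rceil .$$
Then $\sum_x2B^{-\lambda(x)}\le1$.

Process the keys in increasing order. Assign to $x$ the leftmost interval $[iB^{-\lambda(x)},(i+1)B^{-\lambda(x)})$, with $i\ge0$ an integer, that lies to the right of all earlier intervals. Each assignment advances the right endpoint by less than $2B^{-\lambda(x)}$, so all intervals lie in $[0,1)$. Their endpoints have $O(\log n)$-bit representations.

The $B$-adic subintervals of $[0,1)$ that contain an assigned interval form an ordered tree. Each node has at most $B$ children. The leaves correspond to the keys in sorted order, and the leaf of $x$ has depth $\lambda(x)$. There are at most $\min(B^j,n+1)$ nodes of depth $j$, and the height is at most $2+\log_Bn$. So the tree has $O(n)$ nodes, and it can be built in $O(n\log n)$ time.

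Number the nodes $1,2,\dots$ in breadth-first order. Let $N_j$ be the number of nodes of depth at most $j$. Then
$$N_j<2B^j,\qquad N_{j+1}\le2BN_j. \tag{2}$$

Each node $u$ stores a value $\mu(u)$. Call $u$ *correct* if $\mu(u)$ is the least active key in its subtree. Each inner node $u$ also stores the set $\Gamma(u)$ of its children with $\mu<\infty$, in a structure (T1) whose universe is the list of its children. These structures take $O(n)$ space in total. Their operations take $O(\tau)$ time, since $\log B=O(\log k+\log w)$.

To *refresh* $u$, recompute $\mu(u)$ and then update the set $\Gamma$ of its parent, if it has one. At a leaf, $\mu$ is computed from the membership bit. At an inner node, it is copied from the first child in $\Gamma(u)$, or set to $\infty$ if there is none. A refresh takes $O(\tau)$ time. It makes $u$ correct if all children of $u$ are correct.

**Maintenance.** All nodes are correct initially. We maintain this invariant:

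> When the walk is at $v$, every node whose number exceeds $\theta=\lfloor d(v)/(2B)\rfloor$ is correct.

A step changes $\theta$ by at most one. If it decreases from $\theta+1$ to $\theta$, first refresh node $\theta+1$, if that node exists. Its children have larger numbers and are therefore correct.

Next apply the operation of the new vertex $v$ to the membership bit of $x_v$. Then refresh, from the bottom up, the nodes on the path from the leaf of $x_v$ to the root whose numbers exceed $\theta$. This restores the invariant.

If one of these nodes has depth $j$, then
$$2B^j>N_j\ge\theta+1\ge\frac{d(v)+1}{2B}.$$
Since $B\ge4$, this gives $j>\log_B(d(v)+1)-2$. On the other hand, $j\le\lambda(x_v)<\log_B(d(v)+1)+2$. So a step makes only $O(1)$ refreshes.

**Computing hints.** Let $j$ be the largest depth in the tree with $N_j\le m$. We claim:

1. Whenever a piece is executed, all nodes of depth greater than $j$ are correct.
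2. Every $x\in K$ has $\lambda(x)\le j+3$.

Both claims are trivial if $j$ is the height of the tree. Otherwise $N_{j+1}\ge m+1$. By (2), $N_j>m/(2B)\ge\theta$, which proves the first claim. Also $m+1<2B^{j+1}\le B^{j+2}$ and $\delta(x)\le m$, which proves the second.

Let $F$ consist of the nodes of depth $j$ and the leaves of smaller depth. List $F$ from left to right in $O(m)$ time. For each $f\in F$, use one piece to read the least active key in its subtree. At a leaf, use the membership bit. Otherwise use the first child in $\Gamma(f)$, which is valid by the first claim. Then compute, for each $f$, the minimum $\nu(f)$ of the values read for the nodes of $F$ to its right. Store these minima in an array indexed by node number, which is at most $m$.

For $x\in K$, climb from its leaf to its ancestor $f\in F$, which may be the leaf itself. By the second claim, at most three nodes on the way lie strictly below $f$. For each such node $u$, use one piece to read the least active key in the subtrees of its right siblings. This needs one next-query in the parent's set $\Gamma$ and one value $\mu$. Output the minimum of these values and $\nu(f)$.

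We have split the keys greater than $x$ into disjoint ranges, and have read the least active key of each range at a single instant. Let $X'$ agree on each range with the active set at that instant, and let it agree with $C$ on the keys up to $x$. Then $X'\setminus K=C$, and the output is $\operatorname{next}(X',x)$. ∎

## 5. Proof of Theorem 2

Write down the operations of every thread, including both ends, once in each direction. The concatenation has length $2(n+k)\le4n$. Apply Proposition 4 to it. Every directed stretch of a thread is now an interval that we can sort and replay. Also build the index. This takes $O(n\log n)$ time and $O(n)$ space.

An *excursion* is the part of the walk between two consecutive visits to hubs. It stays in one thread. Number the *positions* of that thread $0,\dots,L$, so that the excursion begins with the step from $0$ to $1$. The excursion ends when it reaches $0$ or $L$. These two positions are distinct even if they are the same hub.

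We use two arrays indexed by position, and reuse them in all excursions without clearing them.

- $A[p]$ holds the answer computed at the latest visit to $p$.
- $P[p]$ holds a predicted answer for $p$.

At the start of an excursion, $A[0]$ holds the current answer at the starting hub. For the first excursion, this value is computed in preprocessing.

### 5.1 The stack of runs

A *run* $R$ has a fixed origin $a$, a fixed direction $\sigma\in\{+1,-1\}$, a fixed *capacity* $c(R)$, and a *length* $\ell(R)$ that starts at $0$. Write $R(i)=a+\sigma i$, and write $R[i,i']$ for the set $\{R(i),\dots,R(i')\}$. The *tip* of $R$ is $R(\ell(R))$.

Runs are kept on a stack, which is empty between excursions. The bottom run is the *root*. The run directly below another is its *parent*.

A step from $p$ to $p'=p+\sigma$ is processed as follows.

1. Update the membership bit and the index, as in Lemma 7.
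2. If the stack is empty, push a root with origin $0$, direction $+1$ and capacity $L$. Otherwise, if the top run $Q$ has direction $-\sigma$, push a run with origin $p$, direction $\sigma$ and capacity $\ell(Q)$.
3. Increase the length of the top run $R$ by one. We say that the step *extends* $R$. Let $R$ do a portion of the background work described in Section 5.2.
4. Output $P[p']$ and copy it to $A[p']$.
5. If $p'\in\{0,L\}$, empty the stack and copy the output to $A[0]$. Otherwise, if $\ell(R)=c(R)$, pop both $R$ and its parent.

The following invariants hold between the steps of an excursion.

- **(I1)** The current position is the tip of the top run.
- **(I2)** Every run on the stack has $1\le\ell(R)<c(R)$.
- **(I3)** If $R$ has parent $Q$, then $c(R)=\ell(Q)$ and $R(i)=Q(\ell(Q)-i)$.

Only the top run changes, so the only case to check is a run $R$ reaching its capacity. If $R$ is the root, the position is $L$ and the excursion ends. Otherwise the position is $R(c(R))=Q(0)$, where $Q$ is the parent of $R$. If $Q$ is the root, this is position $0$ and the excursion ends. If not, it is the tip of the parent of $Q$, which becomes the top run.

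By (I2) and (I3), capacities strictly decrease up the stack, so the stack has size $O(n)$. Moreover, every run $R'$ above $R$ satisfies
$$c(R')\le\ell(R),\qquad R'[0,c(R')]\subseteq R[0,\ell(R)]. \tag{3}$$

Finally, between steps,
$$\text{the current position lies in }R[1,\ell(R)]\text{ for every run }R\text{ on the stack.} \tag{4}$$
For the top run this follows from (I1) and (I2). It passes from a run $R$ to its parent $Q$ by (I3), because $1\le i\le\ell(R)<\ell(Q)$ implies $1\le\ell(Q)-i\le\ell(Q)$.

Let $X_R$ be the active set just before the step that pushes $R$.

**Lemma 8.** Consider a step that extends $R$ to length $\ell$.

(a) The active set after this step is the result of applying the operations at $R(1),\dots,R(\ell)$, in this order, to $X_R$.

(b) Suppose $R$ is not the root, $\ell\le m\le c(R)$, and $0\le i\le m$. Then, during this step, $A[R(i)]$ holds the output of a visit to $R(i)$ since which the walk has stayed in $R[0,m]$.

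*Proof.* (a) By (4), the positions entered from the step that pushed $R$ onward are exactly those of $R[1,\ell]$. The walk moves by unit steps and is now at $R(\ell)$. Hence the last visits to these positions occurred in the order $R(1),\dots,R(\ell)$. The membership of a key is determined by its last update, and is unchanged if there was none. This proves (a).

(b) Let $Q$ be the parent of $R$. Consider the period from just before $Q$ was pushed to just before $R$ was pushed. By (4) and (I3), the walk started this period at $Q(0)=R(c(R))$, stayed in $R[0,c(R)]$, and ended at $R(0)$. So it visited $R(i)$ in this period, and after its last such visit it stayed in $R[0,i]$. Since the end of the period it has stayed in $R[1,\ell]$. The entry $A[R(i)]$ comes from that visit or a later one. ∎

### 5.2 Background jobs

For a run $R$, put $m_{-1}=0$ and
$$m_j=\min\bigl(c(R),2^{j+2}\bigr)\qquad(j\ge0).$$
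Every run has a *job $0$*. It has a *job $j\ge1$* exactly when $c(R)>2^{j+1}$, in which case $m_{j-1}=2^{j+1}$. Job $j$ is *responsible* for the positions $R(i)$ with $m_{j-1}<i\le m_j$. Thus exactly one job is responsible for each position of $R[1,c(R)]$.

With $m=m_j$, job $j$ does the following.

- **(J1)** Use (T3) to obtain the sorted set $K$ of keys at the positions $R[0,m]$.
- **(J2)** Obtain a hint for each key of $K$. If $R$ is the root, use Lemma 7. Otherwise read $A[p]$ for some position $p\in R[0,m]$ with that key. Form the set $H$ of Lemma 6.
- **(J3)** Read the membership bits of the keys in $K$. Let $Z$ be the set of keys found active.
- **(J4)** Merge $Z$ and $H$. Replay the operations at $R(1),\dots,R(m)$ from $Z\cup H$, using Proposition 4.
- **(J5)** Write the answers into $P$ at the positions for which the job is responsible.

The job needs $O(2^j)$ working space. For an absolute constant $\gamma$, it consists of at most $\gamma2^j$ pieces, each taking $O(\tau)$ time. Here a piece is a machine instruction or a piece from Lemma 7.

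We execute $\gamma$ pieces of job $j$ in each of the steps that extend $R$ to the lengths
$$2^j,\ 2^j+1,\ \dots,\ 2^{j+1}-1.$$
So the job is complete by the time $R$ has done its work at length $2^{j+1}-1$. In particular, job $0$ is completed in the step that pushes $R$. A job is suspended while its run is not on top, and is abandoned if its run is removed from the stack.

Every step therefore takes $O(\tau)$ time in the worst case.

### 5.3 Space

The stack can hold many long runs at once, so we cannot give each run its own working space. Instead we allocate one workspace of $O(2^j)$ words for each $j\le\log n$, shared by all runs. It holds the entire private state of a job $j$, and a job initializes whatever part of it the job needs.

No conflict arises. Job $0$ is never suspended. Suppose that a run $R$ on the stack has started but not finished job $j\ge1$. Then $\ell(R)<2^{j+1}$. By (3), every run above $R$ has capacity less than $2^{j+1}$, and so has no job $j$. The runs below $R$ do no work while $R$ is on the stack. Hence no other run touches workspace $j$ until the job is finished or abandoned.

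The workspaces take $\sum_{j\le\log n}O(2^j)=O(n)$ words. The total space is therefore $O(n)$.

### 5.4 Correctness

We use induction on time. Consider a step that extends $R$ to length $i$, and assume that all earlier outputs are correct. Let job $j$ of $R$ be responsible for $R(i)$. Let $m$, $K$, $H$ and $Z$ be as in that job, and put
$$C=X_R\setminus K,\qquad \ell^*=2^{j+1}-1.$$

We have $\ell^*\le i\le m$. Indeed, $\ell^*=1$ if $j=0$, and $i>2^{j+1}$ if $j\ge1$. So the job is complete before $P[R(i)]$ is read.

*The hints are valid.* Whenever a piece of the job is executed, the walk is at $R(\ell)$ for some $\ell\le\ell^*\le m$. By Lemma 8(a), $X\setminus K=C$ at that moment.

If $R$ is the root, all positions of $R[0,m]$ are within distance $m$ of a hub, so Lemma 7 supplies $(K,C)$-hints. Otherwise, by Lemma 8(b) and the induction hypothesis, each entry read from $A$ is a correct answer for an active set that differs from the current one only on $K$. It is therefore a $(K,C)$-hint.

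*The prediction is correct.* The bits in (J3) may be read at different times. However, by Lemma 8(a), $Z$ agrees with $X_R\cap K$ on every key that has no update in $R[1,\ell^*]$. Since $i\ge\ell^*$, applying the operations at $R(1),\dots,R(i)$ to $Z$ or to $X_R\cap K$ gives the same set $Z'\subseteq K$.

Let $x$ be the key at $R(i)$. The replay computes $\operatorname{next}(Z'\cup H,x)$. By Lemma 6 this equals $\operatorname{next}(Z'\cup C,x)$. By Lemma 8(a), $Z'\cup C$ is the active set after the step under consideration.

*The prediction is not overwritten.* The other jobs of $R$ write to other positions. Runs below $R$ are idle while $R$ is on the stack. Before the step under consideration, runs above $R$ work only while $\ell(R)<i$, and by (3) they write only to positions in $R[0,\ell(R)]$.

Hence the output $P[R(i)]$ is correct. This completes the proof of Theorem 2, and with it Theorem 1. ∎

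## 6. Proof of Theorem 3

We use the following case of the lower bound of Pătraşcu and Thorup [PT, Section 1.3.2].

> Suppose every $N$-element subset of $\{0,\dots,N^2-1\}$ is to be stored in $O(Nw)$ cells of $w\ge2\log N$ bits. Then any deterministic algorithm for predecessor queries makes $\Omega(\log(2+\log N/\log w))$ cell probes in the worst case.

By symmetry, the same holds for successor queries. The reduction below is the usual passage from dynamic to static search, also described in [PT].

We may assume $k>8$, since otherwise $\tau=O(1)$. Let $N$ be the largest power of two with $2N^2<k$. Then $\log N=\Theta(\log k)$.

Let $G$ consist of $k$ paths joined at the start vertex $s$. Of these, $2N^2$ are single edges whose leaves carry insert$(x)$ and query$(x)$ for $0\le x<N^2$. The other paths use up the remaining edges. All other vertices, including $s$, carry query$(0)$. The graph has $n$ edges and $k$ threads. The initial active set is empty.

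Suppose a data structure for $G$ makes at most $t$ probes per step. We may assume $t\le w$, since $\tau=O(w)$. Given an $N$-element set $Y\subseteq\{0,\dots,N^2-1\}$, insert its elements by a walk of $2N$ steps that ends at $s$. This changes at most $2Nt$ cells. Store their addresses and contents in a static dictionary of $O(Nt)$ cells with constant worst-case lookup time [FKS].

To find the successor of $x$ in $Y$, simulate the step from $s$ to the leaf labeled query$(x)$. Look up each probed cell in the dictionary. If it is absent, use its content after preprocessing. That content does not depend on $Y$, so it can be built into the cell-probe query algorithm. Writes made during the simulated step are kept privately.

This is a static structure with $O(Nw)$ cells and $O(t)$ probes per query. Hence $t=\Omega(\tau)$. ∎

**Scope.** Theorem 3 shows that the bound is optimal as a function of $n$ and $k$. Particular graphs with many threads may still admit faster structures. The upper bound uses random access and word packing, and makes no claim about pointer machines.

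## References

[BFGL] G. S. Brodal, R. Fagerberg, M. Greve and A. López-Ortiz. Online sorted range reporting. *Proc. ISAAC 2009*, 173–182.

[CM] B. Chazelle and W. Mulzer. Data structures on event graphs. *Algorithmica* 71 (2015), 1007–1020. arXiv:1206.6193.

[FKS] M. L. Fredman, J. Komlós and E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *J. ACM* 31 (1984), 538–544.

[GM] E. N. Gilbert and E. F. Moore. Variable-length binary encodings. *Bell System Technical Journal* 38 (1959), 933–967.

[GT] H. N. Gabow and R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.* 30 (1985), 209–221.

[M] I. D. Mayergoyz. *Mathematical Models of Hysteresis*. Springer, 1991.

[NN] Y. Nekrich and G. Navarro. Sorted range reporting. *Proc. SWAT 2012*. arXiv:1204.4509.

[PT] M. Pătraşcu and M. Thorup. Time-space trade-offs for predecessor search. *Proc. STOC 2006*. Full version: arXiv:cs/0603043.

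[vEB] P. van Emde Boas. Preserving order in a forest in less than logarithmic time and linear space. *Inform. Process. Lett.* 6 (1977), 80–82.

[W] D. E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. *Inform. Process. Lett.* 17 (1983), 81–84.

[Z] G. Zhou. Sorted range reporting revisited. arXiv:1308.3326.
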